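\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ep}[definition]{Example}
\newtheorem{eps}[definition]{Examples}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
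\newcommand{\bR}{\mathbf{R}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
{\Large\bf Classification of essential isotropy groups\\[1mm] and realization of holonomy for singular foliations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The holonomy groupoid of a singular foliation integrates the Lie algebroid of each leaf, because the essential isotropy group of Androulidakis and Zambon is always discrete, by a theorem of Debord. We determine, for every finite-dimensional real Lie algebra, exactly which discrete groups occur. We do so for smooth and for real analytic foliations, and the two answers differ.

We also determine which Lie groupoids and which Lie algebroids arise over a leaf, for a class of leaves that includes all those with virtually polycyclic fundamental group. Integrability is not sufficient, even over the $2$-sphere. Finally, we find all possible pairs formed by the monodromy group and the essential isotropy group of a leaf.
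\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\noindent\textbf{Background and motivations.}

Let $\cF$ be a singular foliation on a manifold $M$, that is, an involutive and locally finitely generated module of compactly supported vector fields. Let $H$ be its holonomy groupoid \cite{AS}. A leaf $L$ carries a transitive Lie algebroid $A_L$. Write $\g_x$ for its isotropy Lie algebra at $x\in L$, and $G_x$ for the corresponding simply connected group. Androulidakis and Zambon \cite{AZ1} constructed a morphism $\varepsilon\colon G_x\to H_x^x$ and called its kernel the \emph{essential isotropy group}. Their main theorem \cite[Thm.~4.1]{AZ1} says that the restriction $H_L$ is a Lie groupoid integrating $A_L$ exactly when $\ker\varepsilon$ is discrete. Debord \cite{De} then showed that this is always so.

Thus $\ker\varepsilon$ is a discrete central subgroup of $G_x$, and $A_L$ is integrable. One would like to know whether anything more is true. Which discrete central subgroups are essential isotropy groups? Which integrable Lie algebroids, and which of their integrations, come from a leaf? A related question, raised in \cite[Rem.~4.3]{AZ1}, is how $\ker\varepsilon$ compares with the Crainic--Fernandes monodromy group \cite{CF} of $A_L$, which it contains.

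The closest later results we know of are the following. The linear holonomy representation $\lambda$ of $H_x^x$ on the normal space to $L$ was constructed in \cite{AZ2}. Laurent-Gengoux and Ryvkin \cite{LR} proved that the Lie algebra of $\ker\lambda$ is nilpotent when $\cF$ is locally real analytic. Fischer and Laurent-Gengoux \cite{FL} classified formal neighborhoods of a leaf with a \emph{given} transverse foliation. In our questions the transverse foliation is unknown, and the smooth answers depend on flat vector fields, which formal methods do not see.

\vspace{2mm}
\noindent\textbf{Results.}

Let $\g$ be a finite-dimensional real Lie algebra, $\tG$ its simply connected group and $Z$ the center of $\tG$. Let $S$ be the simply connected complex group with Lie algebra $(\g/\operatorname{rad}\g)\otimes\CC$, and let
\[
\kappa\colon\tG\to \g/[\g,\g]\times S
\]
be the natural morphism. For a subgroup $\Gamma\subset Z$ put $\widehat\Gamma=\{z\in Z:\kappa(z)\in\overline{\kappa(\Gamma)}\}$. Our main result replaces discreteness by a necessary and sufficient condition.
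\begin{itemize}
\item A subgroup $\Gamma\subset\tG$ is the essential isotropy group of some singular foliation if and only if it is discrete and central and $\widehat\Gamma/\Gamma$ is torsion-free (Thm.~\ref{thm:main}). It is the essential isotropy group of a real analytic foliation if and only if it is discrete and central and $\tG/\Gamma$ is linear (Thm.~\ref{thm:analytic}).
\end{itemize}
For instance, the center of $\widetilde{SL}_2(\R)$ has infinitely many subgroups, all of them discrete. Exactly three occur for smooth foliations, and two for analytic ones. We also prove:
\begin{itemize}
\item Let $G$ be a Lie group such that $\pi_0(G)$ embeds as a discrete subgroup in some $GL_n(\R)$. A source-connected transitive Lie groupoid with isotropy group $G$ is of the form $H_L$ if and only if $G$ has a representation with torsion-free kernel (Thm.~\ref{thm:groups}).
\item The Lie algebroid $A_L$ of any leaf satisfies a condition strictly stronger than integrability. This condition characterizes the Lie algebroids $A_L$ whenever $\pi_1(L)$ embeds as a discrete subgroup in some $GL_n(\R)$ (Thm.~\ref{thm:algebroids}).
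\item The monodromy group of $A_L$ can be any subgroup of any essential isotropy group, even for $L$ compact and simply connected (Cor.~\ref{cor:pairs}).
\end{itemize}
The hypotheses on $\pi_0(G)$ and $\pi_1(L)$ cannot simply be omitted (\S\ref{sec:outlook}).

The necessity statements rest on the fact that $\ker\lambda$ is locally indicable (Thm.~\ref{thm:kernel}). For regular foliations this is Thurston's stability theorem \cite{Th}. We keep his idea of comparing the displacements of generators. An additional argument is needed because an element of $H_x^x$ determines a germ only up to an infinite-dimensional ambiguity.

For sufficiency we modify linear actions by flat terms. The use of a flat function of an invariant for this purpose goes back to the non-linearizable actions of Guillemin--Sternberg \cite{GS} and Cairns--Ghys \cite{CG}. See also Hirsch \cite{Hi} for effective actions built from deformations to the trivial action.

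\vspace{2mm}
\noindent\textbf{Organization of the paper.} In \S\ref{sec:prelim} we collect what we need about $H$. The obstruction is proved in \S\ref{sec:kernel} and the construction is carried out in \S\ref{sec:real}. They are applied to essential isotropy groups in \S\ref{sec:class} and to Lie algebroids in \S\ref{sec:mono}. In \S\ref{sec:outlook} we describe what remains open.

\vspace{2mm}
\noindent\textbf{Notation.} Manifolds and Lie groups are Hausdorff and second countable. The identity component of $G$ is $\mathring G$. Representations are continuous and finite-dimensional, and a Lie group is \emph{linear} if it has a faithful one. A representation is \emph{unimodular} if its determinant takes values in $\{\pm1\}$. A group is \emph{discretely linear} if it is isomorphic to a discrete subgroup of some $GL_n(\R)$. A group is \emph{locally indicable} if each non-trivial finitely generated subgroup surjects onto $\Z$; such a group is torsion-free. For the structure theory of Lie groups we refer to \cite{HN}.

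\section{The holonomy group of a leaf}\label{sec:prelim}

In \S\ref{sub:germs} we describe $H_x^x$ in terms of germs. In \S\ref{sub:actions} we compute $H$ for the foliations that will serve as our examples.

\subsection{Germs carried by the holonomy group}\label{sub:germs}

Fix $x\in L$ and a chart identifying a neighborhood of $x$ with an open subset of $\R^d$. Choose $X_1,\dots,X_r\in\cF$ inducing a basis of $\cF_x=\cF/I_x\cF$. They generate $\cF$ near $x$. For $\eta\in\R^r$ put $X_\eta=\sum_\alpha\eta_\alpha X_\alpha$, let $e_\eta$ be the time-one flow of $X_\eta$, and define
\[
R(y)\colon\R^r\to\R^d,\qquad R(y)\eta=X_\eta(y).
\]
The maps $\bs(y,\eta)=y$ and $\bt(y,\eta)=e_\eta(y)$ make a neighborhood of $(x,0)$ into a path holonomy bi-submersion. The groupoid $H$ is a quotient of the atlas generated by such bi-submersions, and we write $\sharp$ for the quotient map.

For $h\in H_x^x$, let $\cC_h$ be the set of germs at $x$ of the diffeomorphisms carried by a point representing $h$. The following properties are contained in \cite[\S\S2--3]{AS}; see in particular Cor.~2.11 there.
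\begin{enumerate}[(C1)]
\item $\cC_h$ is non-empty and independent of the representative. Its elements fix $x$ and preserve $\cF$. If $h\neq h'$, then $\cC_h$ and $\cC_{h'}$ are disjoint.
\item $\cC_h\circ\cC_{h'}\subset\cC_{hh'}$ and $\cC_h^{-1}=\cC_{h^{-1}}$.
\item $\cC_1$ consists of the germs of diffeomorphisms of the form $y\mapsto e_{a(y)}(y)$, where $a$ is a smooth $\R^r$-valued germ with $a(x)=0$.
\end{enumerate}
The germ in (C3) has derivative $I+R(x)\,d_xa$ at $x$, and the image of $R(x)$ is $T_xL$. So the derivatives of elements of $\cC_1$ are exactly the automorphisms of $T_xM$ that preserve $T_xL$ and induce the identity on $N_x=T_xM/T_xL$. Differentiation therefore defines the \emph{linear holonomy}
\[
\lambda\colon H_x^x\to GL(N_x)
\]
of \cite{AZ2}, and we have:
\begin{enumerate}
\item[(C4)] If $h\in\ker\lambda$, then $\cC_h$ contains a germ $\phi$ with $d_x\phi=I$.
\end{enumerate}

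The result we start from is the following.

\begin{thm}[\cite{AZ1,De,AZ2}]\label{thm:known}
The group $\ker\varepsilon$ is discrete and central, and $\varepsilon\colon G_x\to\mathring H_x^x$ is a covering. The groupoid $H_L$ is a source-connected Lie groupoid integrating $A_L$, and $\sharp\colon U_L\to H_L$ is a submersion for every $U$ in the path holonomy atlas. The representation $\lambda$ is smooth.
\end{thm}

\subsection{Foliations from actions with a fixed point}\label{sub:actions}

The associated bundle construction below is standard, see \cite{AZ2,FL}.

\begin{lemma}\label{lem:action}
Let a Lie group $G$ act smoothly on a Euclidean space $Y$, fixing the origin, and freely on a dense subset. Let $P\to L$ be a principal $G$-bundle with $P$ connected. Then $M=(P\times Y)/G$ carries a singular foliation with closed leaf $L=(P\times\{0\})/G$ such that $H_L\cong(P\times P)/G$ as Lie groupoids. In particular $H_x^x\cong G$ and $A_L\cong TP/G$. The linear holonomy is the linearization of the action at the origin.
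\end{lemma}

\begin{proof}
Consider the Hausdorff Lie groupoid $\cG=(P\times P\times Y)/G\rightrightarrows M$, in which $[p,p',y]$ is an arrow from $[p',y]$ to $[p,y]$. Its source fibers are diffeomorphic to $P$, its isotropy groups are the stabilizers of the action, and $L$ is an orbit with $\cG_L=(P\times P)/G$. Let $\cF$ be the foliation defined by the Lie algebroid of $\cG$. As $\cG$ is source-connected, it is an atlas equivalent to the path holonomy atlas \cite[Ex.~3.4(4)]{AS}. This gives a surjective morphism $\cG\to H$.

An arrow $g$ in the kernel lies on a local bisection carrying the identity. This bisection consists of isotropy arrows, so over a dense set it consists of units. The units are closed in $\cG$, so $g$ is a unit. Hence $\cG\to H$ is bijective. Since the two atlases are related in both directions by local morphisms of bi-submersions, Thm.~\ref{thm:known} shows that $\cG_L\to H_L$ and its inverse are smooth. Finally, in a local trivialization of $P$, an element of $G$ carries the germ given by its action on the factor $Y$. This identifies $\lambda$.
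\end{proof}

\section{The kernel of the linear holonomy}\label{sec:kernel}

Here we show that $\ker\lambda$ is locally indicable. A relation in $H_x^x$ holds between the corresponding germs only modulo $\cC_1$. In \S\ref{sub:families} we therefore let the germs vary in a finite-dimensional family and record how the error varies. In \S\ref{sub:indic} we select, for each point near $x$, a suitable member of the family.

\subsection{Families of germs}\label{sub:families}

\begin{lemma}\label{lem:flows}
There are smooth $r\times r$ matrix functions $A(\eta,y)$ and $T(\eta,y)$, defined near $(0,x)$ and equal to $I$ for $\eta=0$, such that
\[
d_ye_\eta\,R(y)=R(e_\eta(y))\,A(\eta,y),\qquad
\partial_\eta e_\eta(y)=R(e_\eta(y))\,T(\eta,y).
\]
Moreover,
\begin{equation}\label{eq:displ}
e_\eta(y)-y=\Big(\int_0^1d_ye_{t\eta}\,dt\Big)R(y)\eta .
\end{equation}
\end{lemma}

\begin{proof}
Write $[X_\eta,X_\beta]=\sum_\alpha C_{\alpha\beta}(\eta,\cdot)X_\alpha$, with $C$ smooth and linear in $\eta$. The matrix $Q_t=(d_ye_{t\eta})^{-1}R(e_{t\eta}(y))$ satisfies $\dot Q_t=Q_t\,C(\eta,e_{t\eta}(y))$. Let $A_t$ solve $\dot A_t=-C(\eta,e_{t\eta}(y))A_t$ with $A_0=I$. Then $Q_tA_t$ is constant, equal to $R(y)$, so we may take $A(\eta,y)=A_t|_{t=1}$. By variation of constants,
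\[
\partial_\eta e_\eta(y)=\int_0^1d_{e_{t\eta}(y)}e_{(1-t)\eta}\,R(e_{t\eta}(y))\,dt
=R(e_\eta(y))\int_0^1A\big((1-t)\eta,e_{t\eta}(y)\big)\,dt,
\]
and the last integral is $T$. For \eqref{eq:displ}, integrate $X_\eta(e_{t\eta}(y))=d_ye_{t\eta}\,X_\eta(y)$ over $t\in[0,1]$.
\end{proof}

Let $w$ be a word in the letters $s_1^{\pm1},\dots,s_k^{\pm1}$, and let $\bM=(M_1,\dots,M_k)$ be invertible matrices of equal size. The Fox derivatives $\partial_iw(\bM)$ are defined by
\[
\partial_is_j=\delta_{ij}I,\qquad \partial_i(s_j^{-1})=-\delta_{ij}M_j^{-1},\qquad
\partial_i(uv)=\partial_iu+u(\bM)\,\partial_iv .
\]
If every $M_j$ is the identity, then $\partial_iw(\bM)=n_i(w)I$, where $n_i(w)$ is the exponent sum of $s_i$ in $w$.

\begin{lemma}\label{lem:words}
Let $h_1,\dots,h_k\in H_x^x$ and $\phi_i\in\cC_{h_i}$. For $\xi=(\xi_1,\dots,\xi_k)\in(\R^r)^k$ put $\theta_i=e_{\xi_i}\circ\phi_i$. The following hold for $(\xi,y)$ near $(0,x)$.
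\begin{enumerate}[a)]
\item There are smooth invertible matrix functions $A_i(\xi,y)$ with $d_y\theta_i\,R(y)=R(\theta_i(y))\,A_i(\xi,y)$.
\item Put $\bA=(A_1,\dots,A_k)$ and $\bA^0=\bA(0,x)$. If $w(h_1,\dots,h_k)=1$, there is a smooth $\R^r$-valued function $m(\xi,y)$ such that
\[
w(\theta_1,\dots,\theta_k)(y)=e_{m(\xi,y)}(y),\qquad m(0,x)=0,\qquad \partial_{\xi_i}m(0,x)=\partial_iw(\bA^0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $\phi_i$ preserves $\cF$, we have $d_y\phi_i\,R(y)=R(\phi_i(y))A_i'(y)$ for a smooth matrix $A'_i$. Its value at $x$ represents the automorphism of $\cF_x$ induced by $\phi_i$, so it is invertible. Take $A_i=A(\xi_i,\phi_i(y))A'_i(y)$.

b) Consider smooth families $\psi=\psi_\xi$ of local diffeomorphisms with $\psi_0(x)=x$, equipped with smooth matrix functions $A_\psi$ (invertible) and $D_\psi$ of $(\xi,y)$ such that
\[
d_y\psi\,R(y)=R(\psi(y))\,A_\psi,\qquad \partial_\xi\psi(y)=R(\psi(y))\,D_\psi .
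\]
By the chain rule, composites and inverses of such families are again of this kind. The values at $(0,x)$ are related by
\[
A_{\psi\chi}=A_\psi A_\chi,\quad D_{\psi\chi}=D_\psi+A_\psi D_\chi,\quad
A_{\psi^{-1}}=A_\psi^{-1},\quad D_{\psi^{-1}}=-A_\psi^{-1}D_\psi .
\]
By a) and Lemma \ref{lem:flows}, $\theta_i$ is such a family, with $D_{\theta_i}(0,x)\xi=\xi_i$. Hence so is $\psi=w(\theta_1,\dots,\theta_k)$, with $D_\psi(0,x)\xi=\sum_i\partial_iw(\bA^0)\xi_i$.

By (C2) and (C3), $\psi_0(y)=e_{a(y)}(y)$ with $a(x)=0$. For $(\xi,y)$ near $(0,x)$ put $c(t)=D_\psi(t\xi,y)\xi$, and solve
\[
\dot\mu(t)=T(\mu(t),y)^{-1}c(t),\qquad\mu(0)=a(y)
\]
on $[0,1]$. The curves $t\mapsto e_{\mu(t)}(y)$ and $t\mapsto\psi_{t\xi}(y)$ start at the same point and both solve $\dot z=R(z)c(t)$, so they coincide. Put $m(\xi,y)=\mu(1)$. Since $T(0,x)=I$, we have $m(\xi,x)=D_\psi(0,x)\xi+O(|\xi|^2)$, as required.
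\end{proof}

\subsection{Local indicability}\label{sub:indic}

\begin{thm}\label{thm:kernel}
For every singular foliation and every point $x$, the kernel of the linear holonomy $\lambda\colon H_x^x\to GL(N_x)$ is locally indicable. In particular it is torsion-free, and $\lambda$ is injective on every compact subgroup.
\end{thm}

\begin{proof}
The last assertion follows from the first, since a non-trivial compact Lie group has torsion. Let $h_1,\dots,h_k\in\ker\lambda$ generate a group that does not surject onto $\Z$. We must show that every $h_i$ is trivial. The abelianization of this group is finite, so there are $n\geq1$ and words $w_1,\dots,w_k$ with
\[
w_j(h_1,\dots,h_k)=1,\qquad n_i(w_j)=n\,\delta_{ij}.
\]
By (C4), choose $\phi_i\in\cC_{h_i}$ with $d_x\phi_i=I$. Let $\theta_i$ and $A_i$ be as in Lemma \ref{lem:words}, and let $m_j$ be the function attached there to $w_j$. Consider the following functions of $(\xi,y)$:
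\[
E_i=\theta_i(y)-y,\qquad B_i=d_y\theta_i,\qquad \bR=R(y)^{\oplus k}.
\]
Write $E=(E_i)$, $\bB=(B_i)$ and $m=(m_j)$. Let $F(\bM)$ be the block matrix whose $(j,i)$ block is $\partial_iw_j(\bM)$, so that $\partial_\xi m(0,x)=F(\bA^0)$. Below, $O$ and $o$ refer to the limit $(\xi,y)\to(0,x)$. In this limit $B_i\to I$, and hence $F(\bB)\to nI$.

\emph{Step 1: we have}
\begin{equation}\label{eq:step1}
\bR\,m=nE+o(|E|).
\end{equation}
The derivative of $\theta_i^{\pm1}-\mathrm{id}$ tends to zero. This map takes the value $E_i$ at $y$ for the sign $+$, and the value $-E_i$ at $\theta_i(y)$ for the sign $-$. By the mean value inequality, $z-y=O(|E|)$ therefore implies $\theta_i^{\pm1}(z)-z=\pm E_i+o(|E|)$. Induction on the length of a word gives
\[
w_j(\theta_1,\dots,\theta_k)(y)-y=\sum_in_i(w_j)E_i+o(|E|)=nE_j+o(|E|).
\]
By \eqref{eq:displ}, the left side equals $(I+o(1))R(y)m_j$. This proves \eqref{eq:step1}.

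\emph{Step 2: a spectral projection.} Choose a circle $\gamma\subset\CC$ centered at $n$ such that the closed disc it bounds contains no eigenvalue of $F(\bA^0)$ other than possibly $n$. Then
\[
P=P(\xi,y)=\frac1{2\pi i}\oint_\gamma(\zeta-F(\bA))^{-1}\,d\zeta
\]
is a real projection on $(\R^r)^k$, depending smoothly on $(\xi,y)$ near $(0,x)$. We claim that
\begin{equation}\label{eq:step2}
\bR\,(I-P)=O(|E|).
\end{equation}
Since $R(\theta_i(y))=R(y)+O(|E|)$, Lemma \ref{lem:words} a) gives $B_i^{\pm1}R(y)=R(y)A_i^{\pm1}+O(|E|)$. Relations of this form are preserved by products and sums, so $\bR F(\bA)-F(\bB)\bR=O(|E|)$. Thus, uniformly for $\zeta\in\gamma$,
\[
\bR(\zeta-F(\bA))^{-1}-(\zeta-F(\bB))^{-1}\bR
=(\zeta-F(\bB))^{-1}\big(\bR F(\bA)-F(\bB)\bR\big)(\zeta-F(\bA))^{-1}
\]
is $O(|E|)$. The whole spectrum of $F(\bB)$ lies inside $\gamma$, so integration over $\gamma$ gives \eqref{eq:step2}.

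\emph{Step 3: choice of $\xi$.} Let $P^0=P(0,x)$, and let $W$ be its image. The map
\[
(\xi,y)\mapsto P^0P(\xi,y)\,m(\xi,y)\in W,\qquad \xi\in W,
\]
vanishes at $(0,x)$. As $m(0,x)=0$, its derivative in $\xi$ at that point is $F(\bA^0)|_W$. This operator has no eigenvalue other than $n$, so it is invertible. The implicit function theorem gives a smooth germ $\xi(y)$, with $\xi(x)=0$, along which $P^0Pm=0$. (If $W=0$, take $\xi=0$.) When $\|P-P^0\|<1$, the map $P^0$ is injective on the image of $P$. Hence $Pm=0$ at $(\xi(y),y)$ for $y$ near $x$.

At these points, \eqref{eq:step1} and \eqref{eq:step2} give
\[
nE+o(|E|)=\bR\,(I-P)\,m=O(|E|\,|m|)=o(|E|).
\]
So $E(\xi(y),y)=0$ for all $y$ near $x$. This says that $\phi_i(y)=e_{-\xi_i(y)}(y)$. By (C3) we get $\phi_i\in\cC_1$, and by (C1) we get $h_i=1$.
\end{proof}

\section{Realization of holonomy groups}\label{sec:real}

We now construct actions to which Lemma \ref{lem:action} applies. The group need not be linear, so a representation will not suffice. We start from the trivial action and remove its kernel in finitely many steps. The two kinds of step are described in \S\ref{sub:steps} and combined in \S\ref{sub:real}.

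\subsection{Two ways to enlarge an action}\label{sub:steps}

\begin{definition}
Let $\Lambda$ be a closed normal subgroup of a Lie group $G$. A \emph{model} for $\Lambda$ consists of a smooth action of $G/\Lambda$ on a Euclidean space $Y$ fixing the origin, and a smooth invariant function $\delta\colon Y\to\R$ with $\delta(0)=0$, such that $\Omega=\{\delta\neq0\}$ is dense and $G/\Lambda$ acts freely and properly on $\Omega$.
\end{definition}

The trivial action on $\R$, with $\delta(t)=t$, is a model for $\Lambda=G$. Recall that an action is proper if and only if, whenever $y_n$ and $g_ny_n$ converge, the sequence $g_n$ has a convergent subsequence.

\begin{lemma}\label{lem:linear}
Let $(Y,\delta)$ be a model for $\Lambda$, and let $\rho\colon G\to GL(V)$ be a unimodular real representation such that $\rho(\Lambda)$ is closed. Then $Y\times\End(V)$, with the action $g(y,T)=(gy,\rho(g)T)$ and the function $\delta(y)\det(T)^2$, is a model for $\Lambda'=\Lambda\cap\ker\rho$.
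\end{lemma}

\begin{proof}
Only properness on $\Omega\times GL(V)$ needs proof. Suppose that $(y_n,T_n)$ and $g_n(y_n,T_n)$ converge there. After passing to a subsequence, $g_n=c_nl_n$ with $c_n$ convergent in $G$ and $l_n\in\Lambda$. Then $\rho(l_n)$ converges in the closed group $\rho(\Lambda)$. By the open mapping theorem, $\Lambda/\Lambda'\to\rho(\Lambda)$ is a homeomorphism. So $g_n$ converges modulo $\Lambda'$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $(Y,\delta)$ be a model for $\Lambda$. Let $\Lambda'\subset\Lambda$ be a closed normal subgroup of $G$ such that $\Lambda/\Lambda'$ is isomorphic to $\R^a$ or $\Z^a$. Then for some $p$ there is a model for $\Lambda'$ on $Y\times\R^p$. Its linearization at the origin is the sum of that of $Y$ and a trivial representation.
\end{lemma}

\begin{proof}
Replacing $G$ by $G/\Lambda'$, we may assume that $\Lambda'$ is trivial. View $\Lambda$ as a closed subgroup of $W=\R^a$. Conjugation on $\Lambda$ extends to a linear representation of $\bar G=G/\Lambda$ on $W$.

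\emph{Step 1: a cocycle on $\Omega$.} Local trivializations of the principal $\Lambda$-bundle $G\to\bar G$ and a partition of unity give a smooth map $u\colon G\to W$ with $u(lg)=l+u(g)$ for $l\in\Lambda$. The expression
\[
\beta_0(g,\bar k)=u(gk)-g\cdot u(k)
\]
depends only on $g\in G$ and the class $\bar k\in\bar G$ of $k$. It satisfies $\beta_0(gh,\bar k)=\beta_0(g,h\bar k)+g\cdot\beta_0(h,\bar k)$, and $\beta_0(l,\bar k)=l$ for $l\in\Lambda$.

The map $\Omega\to\Omega/\bar G$ is a principal bundle. Choose a cover of $\Omega$ by invariant open sets $\Omega_\alpha$ with equivariant smooth maps $k_\alpha\colon\Omega_\alpha\to\bar G$, and a subordinate invariant partition of unity $c_\alpha$. Then $\beta(g,y)=\sum_\alpha c_\alpha(y)\beta_0(g,k_\alpha(y))$ satisfies
\[
\beta(gh,y)=\beta(g,hy)+g\cdot\beta(h,y),\qquad\beta(l,y)=l .
\]
Next, embed the vector bundle $(\Omega\times W)/\bar G\to\Omega/\bar G$ in a trivial bundle of rank $p$. This gives a smooth family of injective linear maps $j_y\colon W\to\R^p$, for $y\in\Omega$, with $j_{gy}(g\cdot w)=j_y(w)$. The map $b(g,y)=j_{gy}(\beta(g,y))$ satisfies
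\begin{equation}\label{eq:cocycle}
b(gh,y)=b(g,hy)+b(h,y),\qquad b(l,y)=j_y(l).
\end{equation}

\emph{Step 2: extension to $Y$.} Let $(\chi_\nu)_{\nu\geq1}$ be a locally finite partition of unity on $\R\setminus\{0\}$ with compact supports. Extended by zero, each map $b_\nu(g,y)=\chi_\nu(\delta(y))\,b(g,y)$ is smooth on $G\times Y$ and vanishes near $G\times\{\delta=0\}$. Since $C^\infty(G\times Y,\R^p)$ is a Fr\'echet space, there are numbers $t_\nu>0$ such that $\sum_\nu t_\nu b_\nu$ converges in it. The sum $\tilde b$ vanishes to infinite order along $G\times\{\delta=0\}$. On $G\times\Omega$ it equals $f(\delta(y))\,b(g,y)$, where $f=\sum_\nu t_\nu\chi_\nu>0$.

As $\delta$ is invariant, $\tilde b$ satisfies the first identity in \eqref{eq:cocycle} on all of $Y$. Therefore
\[
g(y,v)=\big(gy,\;v+\tilde b(g,y)\big)
\]
is a smooth action of $G$ on $Y\times\R^p$. It fixes the origin, has the stated linearization, and preserves the function $\delta(y)$.

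\emph{Step 3: freeness and properness on $\Omega\times\R^p$.} An element fixing $(y,v)$ fixes $y$, so it is some $l\in\Lambda$. Then $j_y(l)=0$, so $l$ is trivial. Now suppose that $(y_n,v_n)$ and $g_n(y_n,v_n)$ converge in $\Omega\times\R^p$. After passing to a subsequence, $g_n=c_nl_n$ with $c_n$ convergent and $l_n\in\Lambda$. Then $f(\delta(y_n))\,j_{y_n}(l_n)$ converges. The linear maps $f(\delta(y_n))\,j_{y_n}$ converge to an injective map, so $l_n$ converges.
\end{proof}

\subsection{Which Lie groups are holonomy groups}\label{sub:real}

\begin{lemma}\label{lem:chain}
Let $\Lambda\subset\mathring G$ be a closed, locally indicable normal subgroup of $G$. Then there is a finite chain of closed normal subgroups of $G$, from $\Lambda$ to the trivial group, in which every quotient is isomorphic to some $\R^a$ or $\Z^a$.
\end{lemma}

\begin{proof}
Suppose that the Lie algebra of $\Lambda$ is not solvable. Then it contains $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\R)$. The first case would give torsion in $\Lambda$. In the second, $\Lambda$ contains a central extension of $PSL_2(\R)$ by a cyclic group. As in \cite{Th}, consider the preimage of the $(2,3,7)$ triangle group. The triangle group is perfect, so the commutator subgroup of this preimage is perfect and is an extension of the triangle group by a cyclic group. It is thus non-trivial and finitely generated, which contradicts local indicability. So $\mathring\Lambda$ is solvable.

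A Lie group with finitely many components deformation retracts onto a maximal compact subgroup. If it is torsion-free, it is therefore contractible. Applying this to the finite extensions of $\mathring\Lambda$ inside $\Lambda$, we see that $\mathring\Lambda$ is simply connected and $\Lambda/\mathring\Lambda$ is torsion-free. The latter is a discrete normal subgroup of the connected group $\mathring G/\mathring\Lambda$, hence central and finitely generated. So it is some $\Z^a$. Complete the chain with the derived series of $\mathring\Lambda$. In a simply connected solvable group its terms are closed and its quotients are vector groups.
\end{proof}

\begin{prop}\label{prop:real}
Let $\sigma$ and $\rho$ be real representations of a Lie group $G$. Assume that $\sigma$ has kernel $\mathring G$ and discrete image, and that $\ker\rho$ is locally indicable. Then $G$ acts smoothly on a Euclidean space, fixing the origin, and freely and properly on a dense open set. The linearization at the origin has kernel $\mathring G\cap\ker\rho$.
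\end{prop}

\begin{proof}
Adding to each representation the inverse of its determinant changes neither the kernels nor the hypotheses. So we may assume that both are unimodular.

Let $D$ be the commutator subgroup of $\mathring G$, and let $N\subset\mathring G$ be the preimage of the maximal torus of $\mathring G/\overline D$. Then $N$ is closed and normal in $G$, and $\mathring G/N$ is a vector group. The commutator subgroup of a connected Lie subgroup of $GL(V)$ is closed in $GL(V)$, because its Lie algebra is algebraic by Chevalley's theorem. So $\rho(D)$ is closed, and equals $\rho(\overline D)$. Since $N/\overline D$ is compact, $\rho(N)$ is closed too.

Start from the trivial model for $G$. Lemma \ref{lem:linear}, applied to $\sigma$, gives a model for $\mathring G$. Lemma \ref{lem:flat} then gives one for $N$. Lemma \ref{lem:linear}, applied to $\rho$, gives one for $N\cap\ker\rho$. By Lemma \ref{lem:chain}, finitely many further applications of Lemma \ref{lem:flat} give a model for the trivial group. Its linearization is the sum of $\dim\sigma$ copies of $\sigma$, $\dim\rho$ copies of $\rho$, and a trivial representation.
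\end{proof}

\begin{thm}\label{thm:groups}
Let $G$ be a Lie group such that $\pi_0(G)$ is discretely linear. The following are equivalent.
\begin{enumerate}[a)]
\item $G\cong H_x^x$ for some singular foliation and some point $x$.
\item $G$ has a representation with torsion-free kernel.
\item $G$ acts smoothly on a Euclidean space, fixing the origin, and freely on a dense open set.
\item Every source-connected transitive Lie groupoid with isotropy group $G$ is isomorphic to $H_L$ for a closed leaf $L$ of some singular foliation.
\end{enumerate}
\end{thm}

\begin{proof}
a)$\Rightarrow$b) is Thm.~\ref{thm:kernel}.

b)$\Rightarrow$c). Let $\rho_0$ have torsion-free kernel. By hypothesis there is a representation $\sigma$ with kernel $\mathring G$ and discrete image. The kernel of $\rho=\rho_0\oplus\sigma\oplus\Ad$ is torsion-free and central in $\mathring G$, hence locally indicable. Apply Prop.~\ref{prop:real}.

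c)$\Rightarrow$d). A transitive Lie groupoid is the gauge groupoid of its source fiber. Apply Lemma \ref{lem:action}.

d)$\Rightarrow$a). It suffices to find one connected principal $G$-bundle. The group $\pi_1(\CC\setminus\Z)$ is free of countably infinite rank, so it has a morphism to $G$ whose image meets every component. Take the associated flat bundle.
\end{proof}

Virtually polycyclic groups embed in some $GL_n(\Z)$, and their quotients are again virtually polycyclic. The group of components of the isotropy of a source-connected transitive groupoid over $L$ is a quotient of $\pi_1(L)$. So Thm.~\ref{thm:groups} describes all groupoids $H_L$ when $\pi_1(L)$ is virtually polycyclic.

For connected holonomy groups, Thm.~\ref{thm:kernel} is the only restriction on $\ker\lambda$:

\begin{cor}
Let $G$ be a connected Lie group and $\Lambda$ a closed normal subgroup. Then $(G,\Lambda)\cong(H_x^x,\ker\lambda)$ for some singular foliation if and only if $G/\Lambda$ is linear and $\Lambda$ is locally indicable.
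\end{cor}

\begin{proof}
Necessity is Thm.~\ref{thm:kernel}. For sufficiency, apply Prop.~\ref{prop:real} with $\sigma$ trivial and $\ker\rho=\Lambda$, and then Lemma \ref{lem:action} with $L$ a point.
\end{proof}

\section{Classification of the essential isotropy groups}\label{sec:class}

We treat smooth foliations in \S\ref{sub:smooth} and real analytic ones in \S\ref{sub:analytic}. Let $\g$, $\tG$, $Z$, $S$, $\kappa$ and $\widehat\Gamma$ be as in the Introduction. We say that a subgroup $\Gamma\subset\tG$ \emph{is an essential isotropy group} if there are a singular foliation, a point $x$ and an isomorphism $G_x\cong\tG$ taking $\ker\varepsilon$ to $\Gamma$.

\subsection{Smooth foliations}\label{sub:smooth}

The morphism $\kappa$ maps $Z$ into the abelian group $\cA=\g/[\g,\g]\times Z(S)$, whose second factor is finite. By Lie's theorem, the irreducible complex representations of $\tG$ are the representations $(\chi\otimes\tau)\circ\kappa$, where $\chi\colon\g/[\g,\g]\to\CC^*$ is a character and $\tau$ is an irreducible holomorphic representation of $S$ \cite[Prop.~9.17]{FH}. By highest weight theory, every character of $Z(S)$ is the central character of some $\tau$. Consequently:
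\begin{enumerate}
\item[$(*)$] The characters by which $Z$ acts in the irreducible complex representations of $\tG$ are exactly the maps $\psi\circ\kappa|_Z$, where $\psi\colon\cA\to\CC^*$ is a continuous morphism.
\end{enumerate}
The next lemma is a variant of the classical criteria for linearity \cite{Go}, \cite[Ch.~16]{HN}.

\begin{lemma}\label{lem:criterion}
Let $\Gamma\subset Z$ be a discrete subgroup. Then $\tG/\Gamma$ has a representation with torsion-free kernel if and only if $\widehat\Gamma/\Gamma$ is torsion-free.
\end{lemma}

\begin{proof}
By $(*)$, an irreducible representation that is trivial on $\Gamma$ is trivial on $\widehat\Gamma$. Taking a composition series, we see that $\widehat\Gamma/\Gamma$ acts unipotently in every representation of $\tG/\Gamma$. Its torsion therefore lies in the kernel of every representation.

Conversely, $\cA/\overline{\kappa(\Gamma)}$ is an abelian Lie group with finitely many components, so it embeds in some $(\CC^*)^m$. By $(*)$, the $m$ coordinates give central characters of irreducible representations of $\tG/\Gamma$. The sum of these representations and of $\Ad$ has kernel exactly $\widehat\Gamma/\Gamma$.
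\end{proof}

\begin{thm}\label{thm:main}
Let $\g$ be a finite-dimensional real Lie algebra. A subgroup $\Gamma\subset\tG$ is an essential isotropy group if and only if it is discrete and central and $\widehat\Gamma/\Gamma$ is torsion-free. In this case it is realized at a point leaf of a foliation on a Euclidean space.
\end{thm}

\begin{proof}
If $\Gamma=\ker\varepsilon$, then by Thm.~\ref{thm:known} it is discrete and central, and $\tG/\Gamma\cong\mathring H_x^x$. By Thm.~\ref{thm:kernel} and Lemma \ref{lem:criterion}, $\widehat\Gamma/\Gamma$ is torsion-free.

Conversely, if $\Gamma$ satisfies the conditions, then $G=\tG/\Gamma$ satisfies b), hence c), of Thm.~\ref{thm:groups}. Lemma \ref{lem:action}, with $L$ a point, gives a foliation on a Euclidean space with $H_0^0\cong G$. This isomorphism lifts to the universal covers, and the lift takes $\ker\varepsilon$ to $\Gamma$.
\end{proof}

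\begin{eps}\label{eps:main}
\begin{enumerate}[(i)]
\item For $\g=\mathfrak{sl}_2(\R)$ we have $Z=\Z$, and $\kappa|_Z$ is reduction modulo $2$. If $\Gamma=n\Z$, then $\widehat\Gamma=n\Z+2\Z$. So the essential isotropy groups are $\Z$, $2\Z$ and $0$. Correspondingly, $\mathring H_x^x$ can be $PSL_2(\R)$, $SL_2(\R)$ or $\widetilde{SL}_2(\R)$, and no other cover.
\item For $\g=\mathfrak{sl}_n(\R)$ with $n\geq3$, the center $Z$ is finite and $\ker\kappa\cong\Z/2$. A central subgroup occurs if and only if it contains $\ker\kappa$. In particular the essential isotropy group is never trivial.
\item For the $3$-dimensional Heisenberg algebra $\mathfrak h$ we have $\widehat\Gamma=Z=\R$ for every $\Gamma$. So the essential isotropy group is always trivial.
\item For $\g=\mathfrak{sl}_2(\R)\oplus\mathfrak h$ we have $Z=\Z\times\R$. The group $\Gamma$ generated by $(1,1)$ occurs, since $Z/\Gamma\cong\R$. Every representation of $\tG/\Gamma$ is trivial on $(2,0)$, hence on $(0,2)$, hence on the line $\{0\}\times\R$, which acts unipotently. So a connected holonomy group need not even be a covering of a linear group.
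\end{enumerate}
\end{eps}

The size of the essential isotropy group is bounded by the codimension alone.

\begin{cor}
The essential isotropy group of a leaf of codimension $q$ is generated by at most $\lfloor q/2\rfloor$ elements. This bound is sharp for every $q$.
\end{cor}

\begin{proof}
By Thm.~\ref{thm:kernel}, a maximal torus of $\mathring H_x^x$ embeds in $GL_q(\R)$, so its dimension is at most $\lfloor q/2\rfloor$. Its fundamental group surjects onto $\pi_1(\mathring H_x^x)\cong\ker\varepsilon$. For sharpness, apply Lemma \ref{lem:action} to a maximal torus of $SO(q)$ acting on $\R^q$.
\end{proof}

\subsection{Real analytic foliations}\label{sub:analytic}

Call $\cF$ \emph{analytic at $x$} if it is generated by real analytic vector fields in some chart around $x$. We use two classical results.
\begin{itemize}
\item Let $f(y,a)=0$ be a system of real analytic equations near $(0,0)$. Suppose that for every $k$ it has a solution $a(y)$ modulo terms of order $k$ in $y$, with $a(0)=0$. Then it has a formal solution with $a(0)=0$ \cite{PP}, and hence a convergent one \cite{Ar}.
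\item A connected Lie group whose representations separate points is linear (Goto \cite{Go}; see also \cite[Ch.~16]{HN}).
\end{itemize}

\begin{thm}\label{thm:analytic}
A subgroup $\Gamma\subset\tG$ is the essential isotropy group at $x$ of a foliation analytic at $x$ if and only if it is discrete and central and $\tG/\Gamma$ is linear.
\end{thm}

\begin{proof}
If $\tG/\Gamma$ acts faithfully on $V$, it acts linearly on $\End(V)$ and freely on $GL(V)$. Lemma \ref{lem:action} realizes $\Gamma$ by a foliation generated by linear vector fields.

Conversely, let $\cF$ be analytic at $x$. We must show that $\mathring H_x^x$ is linear. Choose the generators in \S\ref{sub:germs} to be analytic near $x$. By \eqref{eq:displ}, a small $\eta$ satisfies $e_\eta(x)=x$ exactly when $\eta\in\ker R(x)$. By Thm.~\ref{thm:known}, $\eta\mapsto\sharp(x,\eta)$ is then a submersion from a neighborhood of $0$ in $\ker R(x)$ onto a neighborhood of $1$ in $H_x^x$. The element $\sharp(x,\eta)$ carries $e_\eta$. So $\cC_h$ contains an analytic germ for every $h\in\mathring H_x^x$.

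For $k\geq1$, let $J^k$ be the real linear algebraic group of $k$-jets of diffeomorphisms fixing $x$. By (C3), the subgroup $j^k\cC_1$ is the intersection of $J^k$ with the image of a polynomial map. It is therefore semi-algebraic, and so it is open in its Zariski closure $D_k$. By \S\ref{sub:germs}, its image in $GL(T_xM)$ is an algebraic group, so $D_k$ has the same image. The kernel of $D_k\to GL(T_xM)$ is a unipotent algebraic group, hence connected, hence contained in $j^k\cC_1$. Thus $j^k\cC_1=D_k$.

By Chevalley's theorem on quotients, $D_k$ is the kernel of a rational representation of its normalizer in $J^k$. By (C2), each $\cC_h$ is a coset of $\cC_1$ and normalizes $\cC_1$. We obtain a morphism $\rho_k$ from $\mathring H_x^x$ to a general linear group, with $\rho_k(h)=1$ exactly when $j^k\cC_h=j^k\cC_1$. It is continuous because $\eta\mapsto j^ke_\eta$ is.

Suppose that $\rho_k(h)=1$ for all $k$, and let $\phi\in\cC_h$ be analytic. The analytic equation $e_a(y)=\phi(y)$ has solutions $a(y)$, with $a(x)=0$, to every finite order. So it has a convergent solution with $a(x)=0$. Then $\phi\in\cC_1$ and $h=1$. Hence the $\rho_k$ separate points, and $\mathring H_x^x$ is linear.
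\end{proof}

In particular, $\widetilde{SL}_2(\R)$ and the group in Ex.~\ref{eps:main}(iv) are holonomy groups of smooth foliations but of no analytic one.

\section{Essential isotropy and monodromy}\label{sec:mono}

In this section we sharpen the integrability of $A_L$ to a characterization, and compare $\ker\varepsilon$ with the monodromy group.

Let $A$ be a transitive Lie algebroid over a connected manifold $L$, with isotropy Lie algebra $\g$ at $x$. We recall some facts from \cite{CF}. The monodromy group $\tN_x(A)$ is a subgroup of $Z\subset\tG$. Put
\[
\cN_x(A)=\{v\in\mathfrak z(\g):\exp v\in\tN_x(A)\},
\]
where $\mathfrak z(\g)$ is the center of $\g$. Then $A$ is integrable if and only if $\cN_x(A)$ is discrete. In that case $A\cong TP/\Pi$ for a simply connected principal $\Pi$-bundle $P\to L$, and
\[
\mathring\Pi=\tG/\tN_x(A),\qquad\pi_0(\Pi)=\pi_1(L).
\]
Representations $\nabla$ of $A$ on vector bundles correspond to representations of $\Pi$, the derivative in the direction $v\in\g$ being $\nabla_v$. The isotropy group of any source-connected integration of $A$ is a quotient of $\Pi$ by a discrete normal subgroup.

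A linear form $\ell\colon\g\to\R$ vanishing on $[\g,\g]$ integrates to a morphism $\tG\to\R$. We call $\ell$ \emph{integral} if this morphism maps $\tN_x(A)$ into $\Z$.

\begin{thm}\label{thm:algebroids}
Consider the following conditions on $A$.
\begin{enumerate}[a)]
\item $A\cong A_L$ for some singular foliation having $L$ as a leaf.
\item $A$ is integrable and has a representation $\nabla$ with $\nabla_v\neq0$ for every non-zero $v\in\cN_x(A)$.
\item For every non-zero $v\in\cN_x(A)$ there is an integral form $\ell$ with $\ell(v)\neq0$.
\end{enumerate}
For every $L$ we have \emph{a)}$\Rightarrow$\emph{b)}$\Rightarrow$\emph{c)}. If $\pi_1(L)$ is discretely linear, then \emph{a)} and \emph{b)} are equivalent. If $\pi_1(L)$ is finite, all three conditions are equivalent.
\end{thm}

\begin{proof}
When $A$ is integrable, the circle subgroups of the center of $\mathring\Pi$ are exactly the groups $\exp(\R v)$ with $0\neq v\in\cN_x(A)$.

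a)$\Rightarrow$b). By Thm.~\ref{thm:known}, $A$ is integrable and $H_x^x$ is a quotient of $\Pi$ by a discrete subgroup. A circle in $\Pi$ maps onto a circle in $H_x^x$, on which $\lambda$ is injective by Thm.~\ref{thm:kernel}. So the representation induced by $\lambda$ has the required property.

b)$\Rightarrow$c). Let $0\neq v\in\cN_x(A)$. The circle $\exp(\R v)$ is compact and acts non-trivially in a representation of $\mathring\Pi$. So it acts non-trivially in some irreducible complex subquotient. By $(*)$, the central character of this subquotient is $\psi\circ\kappa$, where $\psi(u,s)=e^{2\pi i\ell(u)}\psi'(s)$. Here $\ell\colon\g/[\g,\g]\to\CC$ is real linear and $\psi'$ is a character of $Z(S)$. Since $v$ lies in the radical, $\exp(tv)$ acts by $e^{2\pi it\ell(v)}$, so $\ell(v)$ is a non-zero integer. Let $n$ be the order of $Z(S)$. The character $\psi^n\circ\kappa$ is trivial on $\tN_x(A)$, so $n\operatorname{Re}\ell$ is integral. It does not vanish on $v$.

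b)$\Rightarrow$a) for $\pi_1(L)$ discretely linear. Let $\rho$ be the representation of $\Pi$ given by $\nabla$, and let $\sigma$ be one with kernel $\mathring\Pi$. The kernel $\Lambda$ of $\rho\oplus\sigma\oplus\Ad$ is a closed central subgroup of the connected group $\mathring\Pi$. So $\Lambda\cong\R^a\times\Z^b\times K$ with $K$ compact. By b), $K$ contains no circle, so it is finite. It is the torsion subgroup of $\Lambda$, hence normal in $\Pi$. The group $\Pi/K$ has a representation with torsion-free kernel $\Lambda/K$, and its group of components is $\pi_1(L)$. By Thm.~\ref{thm:groups}, the gauge groupoid of $P/K$ is some $H_L$. Its Lie algebroid is $A$, so $A\cong A_L$.

c)$\Rightarrow$b) for $\pi_1(L)$ finite. Choose integral forms $\ell_1,\dots,\ell_p$ whose real span contains all integral forms. They define a continuous injective morphism $\cN_x(A)\to\Z^p$. So $\cN_x(A)$ is discrete and $A$ is integrable. The characters $e^{2\pi i\ell_j}$ descend to $\mathring\Pi$, which has finite index in $\Pi$. The representation of $\Pi$ induced from their sum has the required property.
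\end{proof}

Besides virtually polycyclic groups, the discretely linear groups include countable free groups, surface groups and fundamental groups of complete hyperbolic manifolds.

\begin{ep}
Let $G$ be the quotient of the Heisenberg group by a lattice in its center. Extend the structure group of the Hopf bundle $S^3\to S^2$ from $S^1=Z(G)$ to $G$, and let $A$ be the resulting Atiyah algebroid. The total space is simply connected, so $\cN_x(A)\cong\Z$, and this group lies in $[\g,\g]$. Condition c) fails. Thus $A$ is an integrable transitive Lie algebroid over $S^2$ which does not come from a leaf of any singular foliation.
\end{ep}

The inclusion $\tN_x(A_L)\subset\ker\varepsilon$ follows from \cite[Rem.~4.3]{AZ1} and \cite{De}. It is the only general relation between the two groups.

\begin{cor}\label{cor:pairs}
Let $\Gamma',\Gamma$ be subgroups of $\tG$. There is a singular foliation with
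\[
(G_x,\ \ker\varepsilon,\ \tN_x(A_L))\cong(\tG,\ \Gamma,\ \Gamma')
\]
if and only if $\Gamma$ satisfies the conditions of Thm.~\ref{thm:main} and $\Gamma'\subset\Gamma$. The leaf can be taken to be a product of $2$-spheres.
\end{cor}

\begin{proof}
Only sufficiency remains. Put $G=\tG/\Gamma$. The group $\Gamma=\pi_1(G)$ is finitely generated and abelian, so $\Gamma'$ has finitely many generators, say $k$. Represent them by morphisms from $S^1$ to a fixed maximal torus of $G$. Together these give a morphism $(S^1)^k\to G$. Use it to extend the structure group of $(S^3)^k\to L=(S^2)^k$, obtaining a principal $G$-bundle $Q$. The monodromy group of $TQ/G$ is the image of the connecting map $\pi_2(L)\to\pi_1(G)$, which is $\Gamma'$. By Lemma \ref{lem:criterion} and Thm.~\ref{thm:groups}, the gauge groupoid of $Q$ is some $H_L$.
\end{proof}

\section{Outlook: leaves with arbitrary fundamental group}\label{sec:outlook}

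Theorems \ref{thm:kernel}, \ref{thm:main} and \ref{thm:analytic} and Cor.~\ref{cor:pairs} involve no assumption on the leaf. We have not classified $H_L$ and $A_L$ for arbitrary $\pi_1(L)$. Already for regular leaves, classifying $H_L$ amounts to deciding which countable groups act faithfully by germs of diffeomorphisms of some $(\R^q,0)$.

Some hypothesis is needed in Theorems \ref{thm:groups} and \ref{thm:algebroids}. Recall Malcev's theorem that finitely generated linear groups are residually finite. Higman's group \cite{Hig} is finitely generated, torsion-free and perfect, and has no non-trivial finite quotient. It satisfies b) of Thm.~\ref{thm:groups}. But all its representations are trivial, so by Thm.~\ref{thm:kernel} it is not a holonomy group. For Lie algebroids, Thm.~\ref{thm:kernel} gives obstructions even when the monodromy vanishes.

\begin{ep}
Thompson's group $T$ is infinite, simple and finitely presented, and $H_2(T;\Z)\cong\Z^2$ \cite{GhS}. Its universal central extension $\widetilde T$ is finitely generated and perfect, with no non-trivial finite quotient. So all representations of $\widetilde T$ are trivial.

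Embed $\Z^2$ densely in $\R$ and put $\Pi=(\widetilde T\times\R)/\Z^2$. This is a Lie group with $\mathring\Pi=\R$ and $\pi_0(\Pi)=T$, in which $\widetilde T$ is dense. Let $L$ be a closed manifold with fundamental group $T$. As $\mathring\Pi$ is contractible, the universal cover of $L$ lifts to a simply connected principal $\Pi$-bundle $P$. The Lie algebroid $A=TP/\Pi$ has trivial monodromy, so it satisfies b) of Thm.~\ref{thm:algebroids}.

If $A$ were some $A_L$, then $H_x^x$ would be a one-dimensional quotient of $\Pi$. The image of $\widetilde T$ in it would be a finitely generated perfect subgroup of $\ker\lambda$, hence trivial by Thm.~\ref{thm:kernel}. This is impossible, since that image is dense.
\end{ep}

\end{document}
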